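\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Sample-Optimal Private Hypothesis Selection in Near-Linear Time\\ via Dominating Committees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that hypothesis selection under central differential privacy can be sample-optimal and run in near-linear time simultaneously. Fix any $\eta>0$. Given $k$ distributions and $n=O(\log k/\alpha^2+\log k/(\alpha\varepsilon))$ samples from an unknown distribution $p$, our $\varepsilon$-differentially private algorithm runs in $\tilde O(kn)$ expected time and selects a distribution whose distance to $p$ is at most $3+\eta$ times the smallest, plus $\alpha$. The sample bound is optimal, and no factor below $3$ is possible. Earlier private algorithms needed either time quadratic in $k$ or order $\log^3k$ samples. We show that a committee of constantly many hypotheses generates $k$ queries that can replace all pairwise comparisons.
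\end{abstract}

\section{Introduction}

In hypothesis selection, we know $k$ distributions $Q=\{q_1,\dots,q_k\}$ and receive $n$ samples from an unknown distribution $p$. With probability at least $1-\beta$, we must return some $\hat q\in Q$ with
\[
\|\hat q-p\|_1\le C\cdot\OPT+\alpha,\qquad \OPT:=\min_j\|q_j-p\|_1 .
\]
The minimum distance estimator achieves $C=3$ with $O(\log(k/\beta)/\alpha^2)$ samples \cite{Yat85,DL01}, and no smaller factor is possible with a sample size independent of the domain \cite{BKM19,AACS26}. It does so by comparing every pair of hypotheses. This is costly, since $Q$ is often a very large cover of a statistical model. A long line of work has now brought the running time down to $O(kn)$ at no statistical cost \cite{Zou26,AACSSZ26}.

Can the same be done when the samples are sensitive? Bun, Kamath, Steinke, and Wu \cite{BKSW19} studied the problem under central $\varepsilon$-differential privacy (DP) \cite{DMNS06}. They showed that
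\begin{equation}\label{eq:opt}
n=O\left(\frac{\log(k/\beta)}{\alpha^2}+\frac{\log(k/\beta)}{\alpha\varepsilon}\right)
\end{equation}
samples give error $(3+\eta)\alpha$, for any constant $\eta>0$, under the promise $\OPT\le\alpha$. The dependence on $k$, $\alpha$ and $\varepsilon$ in \eqref{eq:opt} is optimal. Aden-Ali, Ashtiani, and Kamath \cite{AAK21} obtained $C=3$ without the promise. Both algorithms take time quadratic in $k$, and \cite{BKSW19} asked for a near-linear one.

Aliakbarpour, Shi, Stevens, and Wang \cite{ASSW25} reached near-linear time, but their sample complexity is cubic in $\log k$ and polynomial in $1/\beta$. Thus one has had to choose among
\begin{itemize}
\item optimal sample complexity and near-linear time, without privacy;
\item privacy and optimal sample complexity, in quadratic time; and
\item privacy and near-linear time, with $O(\log^3(k/\beta)/(\beta^2\alpha^2\varepsilon))$ samples.
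\end{itemize}
To our knowledge, no private near-linear-time algorithm with $O(\log k)$ samples was known for any constant $C$.

\subsection{Results and Techniques}

We obtain all three properties for every constant $C>3$. The algorithm accesses the hypotheses only by sampling them and comparing their densities at a point. Section~\ref{sec:prelims} specifies the model.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\alpha,\beta,\eta\in(0,1)$ and $\varepsilon>0$. There is
\[
n_0\le O\left(\frac{\log(k/\beta)}{\eta^{8}\alpha^2}+\frac{\log(k/\beta)}{\eta^{12}\alpha\varepsilon}\right)
\]
such that for every $n\ge n_0$ there is an $\varepsilon$-DP algorithm with the following guarantees. Given $k$ distributions $Q$ and $n$ samples from any distribution $p$, with probability at least $1-\beta$ it returns $\hat q\in Q$ with
\[
\|\hat q-p\|_1\le(3+\eta)\OPT+\alpha .
\]
On every dataset, its expected running time is $\poly(1/\eta)\cdot kn\log^2\frac{2}{\alpha\beta}$.
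\end{theorem}

The algorithm needs neither preprocessing nor knowledge of $\OPT$. For fixed $\eta$, its sample complexity is \eqref{eq:opt}. Since $\OPT\le2$, running it with $\eta=\alpha/4$ and accuracy $\alpha/2$ gives the factor $3$ itself, still with logarithmically many samples.

\begin{corollary}\label{cor:three}
For $\varepsilon\le1$, there is an $\varepsilon$-DP algorithm that uses $O(\log(k/\beta)/(\alpha^{13}\varepsilon))$ samples, runs in expected time $k\log k\cdot\poly(1/\alpha,\log(2/\beta))/\varepsilon$, and returns $\hat q\in Q$ with $\|\hat q-p\|_1\le3\OPT+\alpha$ with probability at least $1-\beta$.
\end{corollary}

The dependence on $\alpha$ in the corollary is worse than in \cite{ASSW25}. We do not obtain \eqref{eq:opt} at $C=3$ exactly.

A related object is the Scheff\'e graph, which Kamath, Pour, Regehr, and Woodruff \cite{KPRW25} introduced for non-interactive \emph{local} privacy. They observed that most pairwise queries are redundant. Within each triangle of hypotheses, one query can stand in for another. As a result, a random sample of queries dominates most of the rest, and a relaxed minimum distance estimator needs only a dominating set. Their set is chosen without looking at $p$. It has $\tilde O(k^{3/2})$ queries and gives the factor $13$.

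We share their idea that one query can serve many comparisons, but let our set of queries depend on $p$ and pay for this in privacy. The payment is small if the set has a short description. In Section~\ref{sec:estimator}, we describe $k$ queries by a \emph{committee} of $\poly(1/\eta)$ hypotheses. Every pair of hypotheses forms a triangle with the pointwise near-medians of the committee, and we give an estimator that uses only these triangles.

In Section~\ref{sec:private}, we privately find a short list of committees that dominates every hypothesis. We use multiplicative weights, keep the weights secret, and release only committees. Each hypothesis drawn from the weights costs about as much privacy as a selection from all of $Q$, so we can afford only \emph{constantly} many rounds, in place of the usual $\log k$. Each round must therefore move the weights by a factor $k^{\Omega(1)}$, which requires a committee that dominates all but a $k^{-\Omega(1)}$ fraction of the weight. In Section~\ref{sec:graph}, we prove that a random committee of constant size does this with probability $\Omega(k^{-1/4})$. Trial and error then finds one within our time budget.

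\subsection{Related Work}

Fast non-private hypothesis selection was developed in, among other works, \cite{MS08,DK14,ABS24,AACS26}. The strategy of finding a center that is as close to each hypothesis as $p$ is comes from \cite{BKM19,BBEKM21}. Zou \cite{Zou26}, Kale, Shaeiri, and Talwar \cite{KST26}, and Aamand et al.\ \cite{AACSSZ26} recently made this strategy fast, using pointwise weighted medians or quantiles together with multiplicative weights. Our gains $g_j$ and the balance identity in Proposition~\ref{prop:balance} come from this line of work, and averaging over a window of ranks appears in \cite{KST26}. Those algorithms are not private, and their number of rounds grows with $\log k$. What is new here is the reduction to constantly many rounds and constantly many hypotheses per round, and its private implementation.

Several other tools are borrowed. Sampling from secret multiplicative weights is the basis of private boosting for queries \cite{DRV10}, and reweighting the constraints violated by a sampled solution goes back to Clarkson \cite{Cla95}. Sampling a constant-size committee from an equilibrium, and analyzing it one ranking at a time with the Dvoretzky--Kiefer--Wolfowitz inequality, is an idea from social choice \cite{CRW25}. We also use the random stopping rule of Liu and Talwar \cite{LT19}, and Huber's estimator of the bias of a coin \cite{Hub17}. We prove what we need about the last two.

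\section{Preliminaries}\label{sec:prelims}

Logarithms are natural. We identify $p,q_1,\dots,q_k$ with densities with respect to a common $\sigma$-finite measure on $\mathcal X$, and write $\langle q,T\rangle=\int qT$. It takes unit time to sample from any $q_i$, to compare $q_i(x)$ with $q_j(x)$, to draw a uniform real, or to do real arithmetic, including $\exp$ and $\log$. This is the access model of \cite{KST26}.

\begin{definition}[\cite{DMNS06}]
A randomized algorithm on $\mathcal X^n$ is $\varepsilon$-DP if replacing one input point changes the probability of any set of outputs by a factor of at most $e^\varepsilon$.
\end{definition}

Privacy parameters add under adaptive composition and are preserved by post-processing. The \emph{sensitivity} of a function of the dataset is the most it can change when one point is replaced.

We will sample hypotheses with repetition, so we need a way to break ties between copies.

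\begin{definition}
A \emph{marked hypothesis} is a pair $\omega=(i,\xi)\in[k]\times[0,1]$, with density $q_\omega:=q_i$. The \emph{order at $x$} sorts marked hypotheses lexicographically by $(q_i(x),i,\xi)$. The \emph{signed Scheff\'e query} from $j$ to $\omega$ is
\[
S_{j\omega}(x):=\begin{cases}
+1&\text{if }(q_j(x),j)>(q_i(x),i),\\
1-2\xi&\text{if }j=i,\\
-1&\text{if }(q_j(x),j)<(q_i(x),i).
\end{cases}
\]
\end{definition}

Note that $(q_j-q_\omega)S_{j\omega}=|q_j-q_\omega|$ pointwise, and that $S_{j\omega}(x)$ is nonincreasing as $\omega$ moves up the order at $x$. We also record two standard facts.

\begin{lemma}\label{lem:quartile}
Let $Y$ be a real random variable with $\Pr[Y\le z]\ge1/4$ and $\Pr[Y\ge z]\ge1/4$. Then $|z-y|\le4\E|Y-y|$ for every real $y$.
\end{lemma}

Indeed, $|Y-y|\ge|z-y|$ on one of the two events.

\begin{lemma}[Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas90}]\label{lem:dkw}
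Let $\Delta$ be the supremum distance between the empirical and true distribution functions of $D$ independent uniform variables on $[0,1]$. Then $\Pr[\Delta>t]\le2e^{-2Dt^2}$, and hence $\E\Delta\le\sqrt{\pi/(2D)}$.
\end{lemma}

For the rest of the paper, fix
\[
\kappa:=\frac1{2\lceil2000/\eta\rceil}\le\frac{\eta}{4000},\qquad D:=\kappa^{-4}.
\]
Both $D/2$ and $\kappa D$ are integers.

\section{The Committee Estimator}\label{sec:estimator}

This section defines our queries and reduces hypothesis selection to domination.

\begin{definition}
A \emph{committee} is a tuple $Z=(\omega_1,\dots,\omega_D)$ of marked hypotheses. Let $\omega_{(r)}(x)$ be its member of rank $r$ in the order at $x$, with identical members ordered by position. Put $z_r(x):=q_{\omega_{(r)}(x)}(x)$ and $S_{jr}(x):=S_{j\omega_{(r)}(x)}(x)$. Call $r$ \emph{central} if $D/2-\kappa D<r\le D/2+\kappa D$, and let $\E_r$ denote the average over central ranks. For $j\in[k]$, the \emph{query}, \emph{distance} and \emph{gain} of $j$ are
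\[
T_j^Z:=\E_rS_{jr},\qquad d_j(Z):=\E_r\|q_j-z_r\|_1,\qquad g_j(Z):=\E_r\langle p-z_r,S_{jr}\rangle .
\]
We extend all three to a list $\mathcal Z$ of committees by averaging. The list \emph{$\delta$-dominates} $A\subseteq[k]$ if $g_j(\mathcal Z)\le\delta$ for all $j\in A$.
\end{definition}

The triangles $q_i,q_j,z_r$ and the identity $\|q_j-z_r\|_1=\langle q_j-z_r,S_{jr}\rangle$ give
\begin{align}
\|q_i-q_j\|_1&\le d_i(\mathcal Z)+d_j(\mathcal Z),\label{eq:triangle}\\
d_j(\mathcal Z)&=\langle q_j-p,T_j^{\mathcal Z}\rangle+g_j(\mathcal Z)\le\|q_j-p\|_1+g_j(\mathcal Z).\label{eq:gain}
\end{align}
So if $\mathcal Z$ $\delta$-dominates $A$, then all $i,j\in A$ satisfy
\[
\|q_i-q_j\|_1\le\langle q_i-p,T_i^{\mathcal Z}\rangle+\langle q_j-p,T_j^{\mathcal Z}\rangle+2\delta .
\]
This is our counterpart of the condition in \cite{KPRW25} that every pair be witnessed by some query. A pair may now be witnessed by two queries jointly, and one query per hypothesis serves all pairs.

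Distances and gains are easy to estimate. We have $d_j(Z)=\langle q_j,T_j^Z\rangle-b_j(Z)$ and $g_j(Z)=\langle p,T_j^Z\rangle-b_j(Z)$, where
\[
b_j(Z):=\E_r\langle z_r,S_{jr}\rangle=\frac1{2\kappa D}\sum_{l=1}^D\bigl\langle q_{\omega_l},\ \mathbf 1[\text{member $l$ has central rank}]\cdot S_{j\omega_l}\bigr\rangle .
\]
At the outset, draw $n$ \emph{reference samples} from each $q_i$, independently of the data. Define $\hat d_j(Z)$ and $\hat g_j(Z)$ by replacing each inner product in these three formulas with an empirical mean, using the data for $p$ and the reference samples for the $q_i$. Computing one estimate takes $\poly(D)\cdot n$ time. The estimate $\hat d_j(Z)$ does not involve the data, and $\hat g_j(Z)$ has sensitivity at most $2/n$.

\begin{lemma}\label{lem:estimates}
Call the samples \emph{accurate} if $|\hat d_j(Z)-d_j(Z)|\le\kappa\alpha$ and $|\hat g_j(Z)-g_j(Z)|\le\kappa\alpha$ for all $j$ and $Z$. If $n\ge c\,\kappa^{-8}\alpha^{-2}\log(k/\beta)$ for a large enough absolute constant $c$, then the samples are accurate with probability at least $1-\beta/2$.
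\end{lemma}

\begin{proof}
Reordering a committee changes nothing, so assume its marks are nondecreasing. The set of positions that are central at $x$ then depends only on the tuple of indices. Fix this tuple and $j$. Each of the two errors is now an affine function of the marks, so it suffices to bound that affine function at the $2^D$ vertices of $[0,1]^D$.

At a vertex, the estimate is an average of $n$ independent terms, the $m$th of which uses the $m$th sample from every distribution. Each term has absolute value at most $1+1/(2\kappa)\le1/\kappa$. By Hoeffding's inequality and a union bound, the failure probability is at most $4k^{D+1}2^D\exp(-n\kappa^4\alpha^2/2)$.
\end{proof}

We will be able to dominate a set with slack proportional to its diameter. The estimator therefore shrinks the diameter in stages.

\begin{definition}[Committee estimator]
Start with $A=[k]$ and $\tau=2$. While $\tau>\alpha$, perform the following \emph{stage}.
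\begin{enumerate}
\item Obtain a list $\mathcal Z$ of committees, and let $A':=\{j\in A:\hat d_j(\mathcal Z)\le\tau/5\}$.
\item If $A'$ is empty, return a hypothesis in $A$ minimizing $\hat d_j(\mathcal Z)$. Otherwise replace $(A,\tau)$ with $(A',\tau/2)$.
\end{enumerate}
If the loop ends, return any hypothesis in $A$. Call $(A,\tau)$ \emph{localized} if $\|q_j-p\|_1\le2\tau$ for all $j\in A$.
\end{definition}

The best hypothesis may be discarded along the way. We show that by then every remaining hypothesis is an acceptable answer.

\begin{theorem}\label{thm:estimator}
Suppose the samples are accurate, and that in every localized stage the list $\mathcal Z$ $180\kappa\tau$-dominates $A$. Then the output satisfies $\|\hat q-p\|_1\le(3+\eta)\OPT+\alpha$.
\end{theorem}

\begin{proof}
The set $A$ always has $\ell_1$-diameter at most $\tau$. This holds initially, and by \eqref{eq:triangle} the diameter of $A'$ is at most $2(\tau/5+\kappa\tau)\le\tau/2$.

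Let $j^*$ attain $\OPT$ and let $i$ be the index returned. If the loop ends with $j^*\in A$, then $\|q_i-p\|_1\le\OPT+\alpha$. Otherwise, consider the stage in which $j^*\in A\setminus A'$. We have $i\in A$, so if $\tau<\OPT$, then $\|q_i-p\|_1\le\tau+\OPT\le2\OPT$.

If instead $\tau\ge\OPT$, the stage is localized. Omitting the argument $\mathcal Z$, \eqref{eq:gain} gives $d_{j^*}\le\OPT+180\kappa\tau$. Hence $\tau/5<\hat d_{j^*}\le\OPT+181\kappa\tau$, which implies $\tau\le10\OPT$. Either $i\in A'$ or $i$ minimizes $\hat d_j$ over $A$, and in both cases $\hat d_i\le\hat d_{j^*}$. By \eqref{eq:triangle},
\[
\|q_i-p\|_1\le\OPT+d_i+d_{j^*}\le\OPT+2d_{j^*}+2\kappa\tau\le3\OPT+362\kappa\tau\le(3+\eta)\OPT.\qedhere
\]
\end{proof}

\section{Differentially Private Domination}\label{sec:private}

We now supply the list for one stage. Throughout this section the reference samples are fixed, and $K:=k/\kappa$.

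\begin{theorem}\label{thm:stage}
Given a nonempty $A\subseteq[k]$, $\tau>\alpha$ and $\beta'\in(0,1)$, there is an algorithm that outputs a list $\mathcal Z$ of committees and has the following properties.
\begin{enumerate}
\item It is $\varepsilon'$-DP for $\varepsilon'=780\,\kappa^{-11}\log(K/\beta')/(\tau n)$.
\item On every dataset, it computes $\mathcal Z$ and all $\hat d_j(\mathcal Z)$ in expected time $\poly(1/\kappa)\cdot kn\log(2/\beta')$.
\item If the samples are accurate and $(A,\tau)$ is localized, then $\mathcal Z$ $180\kappa\tau$-dominates $A$ with probability at least $1-\beta'$ over the algorithm's randomness.
\end{enumerate}
\end{theorem}

The algorithm uses the parameters
\[
\Lambda:=\frac{\log K}{8D},\quad R:=\frac{8D}{\kappa},\quad B:=\left\lceil\frac{\log(1/\beta')}{\log K}\right\rceil,\quad \zeta:=\frac{\kappa}{4\sqrt K},\quad H:=\left\lceil12\Bigl(\frac{16D}{\kappa}\Bigr)^2\log K\right\rceil .
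\]
Let $h_j(Z)$ be $\hat g_j(Z)/(8\tau)$ clipped to $[-1,1]$. For a distribution $\lambda$ on $A$, define
\[
\Psi_\lambda(Z):=\log\sum_{j\in A}\lambda_je^{\Lambda h_j(Z)}\in[-\Lambda,\Lambda].
\]
To \emph{draw a committee from $\lambda$} is to draw $D$ indices from $\lambda$ and $D$ uniform marks, all independently. The algorithm has three layers.

\paragraph{Trial.} Draw a committee $Z$ from $\lambda$. Consider the coin that draws $j\sim\lambda$ and then lands heads with probability $e^{\Lambda(h_j(Z)-1)}$. Flip it at the arrival times of a rate-one Poisson process, and let $G$ be the time of the $H$th head. Return $Z$ with the score
\[
y:=\Lambda+\log(H/G)+L,
\]
where $L$ is an independent Laplace variable of scale $\kappa/(64D)$.

\paragraph{Search.} Run independent trials, stopping after each one with probability $\zeta$. Return the committee with the lowest score.

\paragraph{Reweighting.} Start with $w_j=1$ for $j\in A$. In each of $R$ rounds, run $B$ searches with $\lambda\propto w$ to obtain $Z_1,\dots,Z_B$, and then multiply each $w_j$ by $\exp\bigl(\frac\Lambda B\sum_{b=1}^Bh_j(Z_b)\bigr)$. Output the list of all $RB$ committees.

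\medskip
A trial cannot afford to compute $\Psi_\lambda(Z)$, which has up to $k$ terms. The Poisson process provides an estimate whose error does not depend on the data. Given $Z$, the coin has bias $\theta=e^{\Psi_\lambda(Z)-\Lambda}$, so the heads form a Poisson process of rate $\theta$. Thus $\Gamma:=\theta G$ has the $\mathrm{Gamma}(H,1)$ law for every $Z$ and every dataset, and
\begin{equation}\label{eq:score}
y=\Psi_\lambda(Z)-\log(\Gamma/H)+L .
\end{equation}

\begin{lemma}\label{lem:privacy}
For any fixed outputs of the earlier searches, a search is $(195D\rho/\kappa)$-DP, where $\rho:=\log K/(2\kappa\tau n)$.
\end{lemma}

\begin{proof}
Each $h_j(Z)$ has sensitivity at most $s:=1/(4\tau n)$. So $\log\lambda_j$ has sensitivity at most $2\Lambda(R-1)s$, and $\Psi_\lambda(Z)$ has sensitivity at most $2\Lambda(R-1)s+\Lambda s$. Both are at most $2\Lambda Rs=\rho$.

By \eqref{eq:score}, the output of a trial has density
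\[
f(Z,y)=\lambda_{i_1}\cdots\lambda_{i_D}\cdot\nu(y-\Psi_\lambda(Z)),
\]
where $i_1,\dots,i_D$ are the indices in $Z$ and $\nu$ is the density of $L-\log(\Gamma/H)$. As $\nu$ is a mixture of shifted Laplace densities, $\log\nu$ is $(64D/\kappa)$-Lipschitz. Replacing a data point therefore changes $f$ by a factor of at most $e^{\varepsilon_0}$, where $\varepsilon_0:=D\rho+64D\rho/\kappa\le65D\rho/\kappa$.

The same bound holds for $F(y)$, the probability that a trial scores at most $y$. Scores almost surely do not tie, so the best trial of a search has density
\[
\sum_{m\ge1}\zeta(1-\zeta)^{m-1}\,m\,f(Z,y)\,(1-F(y))^{m-1}=\frac{\zeta f(Z,y)}{(\zeta+(1-\zeta)F(y))^2}.
\]
This changes by a factor of at most $e^{3\varepsilon_0}$.
\end{proof}

For accuracy, suppose that the samples are accurate, that $(A,\tau)$ is localized, and that $Z$ has its indices in $A$. Lemma~\ref{lem:quartile}, applied to a uniformly random member of $Z$, gives
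\begin{equation}\label{eq:central}
|z_r(x)-p(x)|\le4e_Z(x)\quad\text{for central }r,\qquad\text{where } e_Z:=\frac1D\sum_{l=1}^D|q_{\omega_l}-p| .
\end{equation}
Hence $|g_j(Z)|\le8\tau$. Clipping can then only reduce the estimation error, so
\begin{equation}\label{eq:clip}
\left|h_j(Z)-\frac{g_j(Z)}{8\tau}\right|\le\frac\kappa8 .
\end{equation}
The next lemma uses Theorem~\ref{thm:dom}, whose proof in Section~\ref{sec:graph} does not involve the algorithm.

\begin{lemma}\label{lem:search}
Suppose the samples are accurate and $(A,\tau)$ is localized. For any $\lambda$ with full support on $A$, a search returns $Z$ with $\Psi_\lambda(Z)\le19\kappa\Lambda$, except with probability at most $\kappa K^{-1/4}$.
\end{lemma}

\begin{proof}
Call a trial good if $\Psi_\lambda(Z)\le17\kappa\Lambda$. By Theorem~\ref{thm:dom} and \eqref{eq:clip}, a trial is good with probability at least $\gamma:=\frac12e^{-2\Lambda D}=\frac12K^{-1/4}$. The probability that the search contains no good trial is at most $\sum_{m\ge1}\zeta(1-\gamma)^m\le\zeta/\gamma=\frac12\kappa K^{-1/4}$.

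Next we bound the noise in \eqref{eq:score}. We have $\Pr[|L|>\kappa\Lambda/2]=K^{-4}$. For $t\in(0,1]$, the Chernoff bound for the Gamma law gives
\[
\Pr[|\log(\Gamma/H)|>t]\le e^{-H(e^t-1-t)}+e^{-H(e^{-t}-1+t)}\le2e^{-Ht^2/3}.
\]
At $t=\kappa/(16D)\le\kappa\Lambda/2$, this is at most $2K^{-4}$. So a score differs from $\Psi_\lambda(Z)$ by more than $\kappa\Lambda$ with probability at most $K^{-3}$. The number of trials is independent of their outcomes and has mean $1/\zeta$. Some score is therefore this inaccurate with probability at most $4K^{-5/2}/\kappa\le\frac12\kappa K^{-1/4}$, where we used $\kappa K=k\ge2$ and $K\ge16$.

Outside these two events, the lowest-scoring committee has $\Psi_\lambda(Z)\le17\kappa\Lambda+2\kappa\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
\emph{Privacy.} Composing Lemma~\ref{lem:privacy} over the $RB$ searches gives the privacy parameter
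\[
RB\cdot\frac{195D\rho}{\kappa}=\frac{780D^2B\log K}{\kappa^3\tau n}\le\frac{780\log(K/\beta')}{\kappa^{11}\tau n}.
\]

\emph{Time.} A trial makes $H/\theta\le He^{2\Lambda}\le HK^{1/4}$ flips in expectation, so a search makes $\poly(1/\kappa)K^{3/4}\log K$. A flip needs one draw from $\lambda$, which takes $O(\log k)$ time using prefix sums, and one evaluation of $h_j(Z)$. A search thus takes expected time $\poly(1/\kappa)\cdot kn$. So does evaluating $h_j$ and $\hat d_j$ for all $j$ on the committee it returns. There are $RB\le\poly(1/\kappa)\log(2/\beta')$ searches.

\emph{Domination.} Say that a search fails if its output has $\Psi_\lambda(Z)>19\kappa\Lambda$, and let $N$ count the failures. Lemma~\ref{lem:search} applies conditionally on the past, so $\E K^{N/4}\le(1+\kappa)^{RB}$. By Markov's inequality, with probability at least $1-\beta'$,
\[
N\le\frac{4(\kappa RB+\log(1/\beta'))}{\log K}\le\kappa RB+4B\le2\kappa RB .
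\]
On this event, the average of $\Psi_\lambda(Z)$ over all searches is at most $21\kappa\Lambda$.

By convexity of the log-sum-exp function, a round increases $\log\sum_jw_j$ by at most $\frac1B\sum_b\Psi_\lambda(Z_b)$. Write $\bar h_j$ for the average of $h_j$ over $\mathcal Z$. The final weights satisfy, for every $j\in A$,
\[
R\Lambda\bar h_j=\log w_j\le\log k+21\kappa R\Lambda\le22\kappa R\Lambda,
\]
since $\kappa R\Lambda=\log K$. By \eqref{eq:clip}, $g_j(\mathcal Z)\le8\tau(22\kappa+\kappa/8)\le180\kappa\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the committee estimator, obtaining the list at scale $\tau$ from Theorem~\ref{thm:stage} with $\beta'=\beta\alpha/(4\tau)$. The scales have the form $2^i\tau_0$ with $i\ge0$ and $\tau_0\in(\alpha,2\alpha]$. The privacy parameters of all possible stages therefore sum to at most
\[
\frac{780}{\kappa^{11}\alpha n}\sum_{i\ge0}2^{-i}\log\frac{2^{i+3}K}{\beta}=O\left(\frac{\log(k/\beta)}{\kappa^{12}\alpha n}\right),
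\]
which is at most $\varepsilon$ for $n\ge n_0$. The sets $A$, the decision to stop, and the output depend on the data only through the lists. So the algorithm is $\varepsilon$-DP for every value of the reference samples.

The samples are accurate with probability at least $1-\beta/2$ by Lemma~\ref{lem:estimates}, and the values $\beta'$ sum to at most $\beta/2$. Theorem~\ref{thm:estimator} now gives the error bound. Summing the running time over the $O(\log(2/\alpha))$ stages, and adding $kn$ for the reference samples, gives the time bound.
\end{proof}

\section{The Committee Graph}\label{sec:graph}

It remains to prove the structural result behind Lemma~\ref{lem:search}. It concerns only the true gains.

\begin{theorem}\label{thm:dom}
Let $(A,\tau)$ be localized, let $\lambda$ have full support on $A$, and let $\Lambda>0$. With probability at least $\frac12e^{-2\Lambda D}$, a committee $Z$ drawn from $\lambda$ satisfies
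\begin{equation}\label{eq:dom}
\log\sum_{j\in A}\lambda_j\exp\left(\frac{\Lambda g_j(Z)}{8\tau}\right)\le16\kappa\Lambda .
\end{equation}
\end{theorem}

To read this as a domination bound, define the \emph{committee graph} to have an edge $Z\to j$ whenever $g_j(Z)\le136\kappa\tau$. By Markov's inequality, a committee satisfying \eqref{eq:dom} dominates all of $A$ except a set of $\lambda$-weight at most $e^{-\kappa\Lambda}$. In particular, taking $\Lambda$ large shows that a single committee dominates all of $A$, although its size $D$ does not depend on $k$.

We first study the limit of an infinitely large committee. Let $\mu$ have full support on $A$. At a point $x$, assign to the marked hypothesis $(i,\xi)$ the position
\[
F_x(i,\xi):=\mu\{j:(q_j(x),j)<(q_i(x),i)\}+\mu_i\xi .
\]
This is an increasing bijection from $A\times(0,1]$, with the order at $x$, onto $(0,1]$. If $i\sim\mu$ and $\xi$ is uniform, then $F_x(i,\xi)$ is uniform. Let $\omega_x$ be the inverse map, let $W:=(\frac12-\kappa,\frac12+\kappa]$, and define
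\[
\phi_{j,x}(u):=\bigl(p(x)-q_{\omega_x(u)}(x)\bigr)S_{j\omega_x(u)}(x),\qquad g_j(\mu):=\int_{\mathcal X}\frac1{2\kappa}\int_W\phi_{j,x}(u)\,du\,dx .
\]
Put $e_\mu:=\sum_j\mu_j|q_j-p|$, so that $\int e_\mu\le2\tau$. By Lemma~\ref{lem:quartile},
\begin{equation}\label{eq:envelope}
|p(x)-q_{\omega_x(u)}(x)|\le4e_\mu(x)\qquad\text{for }u\in[\tfrac14,\tfrac34].
\end{equation}

\begin{proposition}[Balance]\label{prop:balance}
On distributions of full support, each $g_j(\mu)$ is continuous in $\mu$. Moreover, $|g_j(\mu)|\le8\tau$ and $\sum_j\mu_jg_j(\mu)\le8\kappa\tau$.
\end{proposition}

\begin{proof}
The bound on $|g_j(\mu)|$ follows from \eqref{eq:envelope}. The definitions of $S_{j\omega}$ and $F_x$ give
\[
\sum_j\mu_jS_{j\omega}(x)=1-2F_x(\omega).
\]
Hence $\sum_j\mu_j\phi_{j,x}(u)\le4e_\mu(x)|1-2u|$ on $W$. The average of $|1-2u|$ over $W$ is $\kappa$, which gives the second bound. Finally,
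\[
g_j(\mu)=\frac1{2\kappa}\sum_{i\in A}\mu_i\int_{\mathcal X}\int_0^1\mathbf 1[F_x(i,\xi)\in W]\,(p(x)-q_i(x))\,S_{j(i,\xi)}(x)\,d\xi\,dx .
\]
For each $x$ and $i$, the indicator is continuous at a given $\mu$ for all but at most two values of $\xi$. Continuity follows by dominated convergence.
\end{proof}

Next, a committee of constant size reproduces all $k$ limiting gains at once. A union bound over $j$ would require $D$ to grow like $\log k$, which our privacy budget does not allow. We avoid it because, at each point, all $k$ queries are monotone in the same order.

\begin{proposition}[Uniform approximation]\label{prop:uniform}
If $Z$ is drawn from $\mu$, then $\E\max_{j\in A}|g_j(Z)-g_j(\mu)|\le60\kappa\tau$.
\end{proposition}

\begin{proof}
Fix $x$. The variables $U_l:=F_x(\omega_l)$ are independent and uniform. Let $U_{(1)}\le\dots\le U_{(D)}$ be their order statistics, let $v(u):=U_{(\lceil uD\rceil)}$, and let $\Delta$ be as in Lemma~\ref{lem:dkw}. Then $|v(u)-u|\le\Delta$ for all $u\in(0,1]$. For $u$ uniform on $W$, the rank $\lceil uD\rceil$ is a uniform central rank. Therefore
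\[
g_j(Z)-g_j(\mu)=\int_{\mathcal X}E_j(x)\,dx,\qquad E_j(x):=\frac1{2\kappa}\int_W\bigl(\phi_{j,x}(v(u))-\phi_{j,x}(u)\bigr)\,du .
\]
We claim that
\begin{equation}\label{eq:pointwise}
\max_j|E_j(x)|\le\bigl(16e_\mu(x)+4e_Z(x)\bigr)\frac\Delta\kappa .
\end{equation}

Suppose first that $\Delta\le1/8$, so that $[u-\Delta,u+\Delta]\subseteq[\frac14,\frac34]$ for $u\in W$. On $[\frac14,\frac34]$, the function $\phi_{j,x}$ is a product of two monotone functions, bounded in absolute value by $4e_\mu(x)$ and by $1$. Writing $V(t)$ for its variation on $[\frac14,t]$, we get $V(\frac34)\le16e_\mu(x)$. Since $V$ is nondecreasing,
\[
|E_j(x)|\le\frac1{2\kappa}\int_W\bigl(V(u+\Delta)-V(u-\Delta)\bigr)\,du\le\frac{2\Delta V(\frac34)}{2\kappa}\le\frac{16e_\mu(x)\Delta}{\kappa}.
\]
If instead $\Delta>1/8$, then $\Delta/\kappa\ge1$, while \eqref{eq:central} and \eqref{eq:envelope} give $|E_j(x)|\le4e_Z(x)+4e_\mu(x)$. This proves \eqref{eq:pointwise}.

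To take expectations, let $\Delta'$ be the value of $\Delta$ after $U_1$ is replaced with an independent copy. Then $\Delta\le\Delta'+1/D$, and $\Delta'$ is independent of $\omega_1$. By symmetry among the members,
\[
\E[e_Z(x)\Delta]=\E\bigl[|q_{\omega_1}(x)-p(x)|\,\Delta\bigr]\le e_\mu(x)\,(\E\Delta+1/D).
\]
Lemma~\ref{lem:dkw} now gives
\[
\E\max_j|E_j(x)|\le\frac{(20\sqrt{\pi/2}+4)\,e_\mu(x)}{\kappa\sqrt D}\le30\kappa\,e_\mu(x).
\]
Integrating over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $\mathcal M$ be the compact convex set of distributions $\mu$ on $A$ with $e^{-2\Lambda}\lambda_j\le\mu_j\le e^{2\Lambda}\lambda_j$ for all $j$. Consider the map
\[
\mu\longmapsto\left(\frac{\lambda_je^{\Lambda g_j(\mu)/(8\tau)}}{\Phi(\mu)}\right)_{j\in A},\qquad\Phi(\mu):=\sum_{j\in A}\lambda_je^{\Lambda g_j(\mu)/(8\tau)} .
\]
By Proposition~\ref{prop:balance}, it is continuous and sends $\mathcal M$ into itself. Brouwer's theorem gives a fixed point $\mu$, which the algorithm never needs to compute. Take logarithms in the fixed point equation and average over $j\sim\mu$. Since relative entropy is nonnegative,
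\[
\log\Phi(\mu)=\frac\Lambda{8\tau}\sum_j\mu_jg_j(\mu)-\sum_j\mu_j\log\frac{\mu_j}{\lambda_j}\le\kappa\Lambda .
\]

By Proposition~\ref{prop:uniform} and Markov's inequality, with probability at least $1/2$ a committee drawn from $\mu$ has $g_j(Z)\le g_j(\mu)+120\kappa\tau$ for all $j\in A$. For such a committee, the left side of \eqref{eq:dom} is at most $\log\Phi(\mu)+15\kappa\Lambda\le16\kappa\Lambda$. Finally, $\lambda_j\ge e^{-2\Lambda}\mu_j$ for every $j$. So drawing the $D$ members from $\lambda$ instead of $\mu$ decreases the probability of this event by a factor of at most $e^{2\Lambda D}$.
\end{proof}

\section{Conclusion}

For every fixed approximation factor above $3$, private hypothesis selection is possible in near-linear time with the optimal number of samples. The proof rests on two facts. The pairwise Scheff\'e queries can be replaced by $k$ queries described by constantly many hypotheses. Good committees are also common enough that a private random search finds a dominating list in constantly many rounds per scale.

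We have not optimized the constants or the powers of $1/\eta$, and they are large. It remains open whether the dependence on $\eta$ can be removed altogether, which would give the factor $3$ in near-linear time with the optimal dependence on $\alpha$ as well.

\end{document}
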